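\documentclass{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\T}{\mathbb T}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\FM}{FM}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\title{Recurrence implies strong recurrence for the frog model on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Put i.i.d.\ numbers of dormant particles on the non-root sites of the $d$-ary tree and release one active particle from the root. Active particles perform simple random walks and activate the particles they meet. Hoffman, Johnson, and Junge asked whether this process has a weakly recurrent phase, in which the root is visited infinitely often but at a vanishing rate. We prove that it does not, for every $d\ge2$ and every particle distribution with an exponential moment. Whenever the process is recurrent, the number of root visits and the radius of the fully visited ball grow linearly. We also prove that the Poisson model is transient at its critical density, and that this density is the threshold for covering the tree of height $n$ in time of order $n\log n$.
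\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq 2$ and write $\T_d$ for the infinite $d$-ary tree with root $\varnothing$. Give the non-root sites independent numbers $\eta(x)$ of dormant particles with common law $\pi$, and start one active particle at $\varnothing$. Active particles perform independent simple random walks in discrete time. The first visit to a site activates all of the particles there. We denote this \emph{frog model} by $\FM(d,\pi)$. Throughout, we assume that $q\coloneqq\pi([1,\infty))>0$ and that $\pi$ has a finite exponential moment. The main examples are the one-per-site law $\delta_1$ and the Poisson law $\Poi(\mu)$.

Let $V_t$ count the jumps to the root made by time $t$, and set $V=\lim_t V_t$. Let $D_t$ be the deepest level all of whose sites have been visited by time $t$. The event $\{V=\infty\}$ has probability $1$ or $0$ \cite[Theorem 4]{HJJ17}, and the process is called \emph{recurrent} or \emph{transient} accordingly. Hoffman, Johnson, and Junge proved that $\FM(d,\delta_1)$ is recurrent for $d=2$ and transient for $d\geq5$ \cite[Theorem 1]{HJJ17}. They also found $\mu_c=\mu_c(d)\in(0,\infty)$ such that $\FM(d,\Poi(\mu))$ is transient for $\mu<\mu_c$ and recurrent for $\mu>\mu_c$ \cite{HJJ16}. Johnson and Junge showed that $.24d\le\mu_c\le2.28d$ for large $d$ \cite{JJ16}.

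Much less is known about the rate of root visits. In \cite{HJJ17}, a recurrent model is called \emph{strongly recurrent} if the probability that the root is occupied stays bounded away from zero (necessarily along even times), and \emph{weakly recurrent} if this probability tends to zero. On the basis of simulations, \cite[Open Question 3]{HJJ17} asks whether the one-per-site model is strongly recurrent on $\T_2$ and weakly recurrent on $\T_3$. The same authors later proved that $V_t$ and $D_t$ grow linearly in the Poisson model with $\mu\geq5d^2$ \cite[Theorems 1.1 and 1.2]{HJJ19a}. This leaves a gap between the orders $d$ and $d^2$, and \cite[Question 1.3]{HJJ19a} asks if there is a weakly recurrent phase, either on an interval of densities or at a single critical value. Our main result rules out both.

\begin{theorem}\label{thm:strong}
If $\FM(d,\pi)$ is recurrent, then there are $c,C>0$ such that for all integers $t\geq1$,
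\begin{gather}
\P(V_t\le ct)+\P(D_t\le ct)\le Ce^{-ct},\label{eq:linear}\\
\P(\text{$\varnothing$ is occupied at time $2t$})\geq c.\label{eq:occupied}
\end{gather}
\end{theorem}

Thus the condition $\mu\ge5d^2$ can be replaced by $\mu>\mu_c$. The theorem also answers both halves of the question from \cite{HJJ17}. The one-per-site model is strongly recurrent on $\T_2$, and it is not weakly recurrent on $\T_3$. Our argument does not decide whether the latter model is transient or strongly recurrent.

The second result describes the transient phase and places the critical density in it.

\begin{theorem}\label{thm:critical}
If $\FM(d,\pi)$ is transient, then there are $c,C>0$ such that for every $n$ and every site $x$ at level $n$,
\[
\P(V\geq n)+\P(x\text{ is ever visited})\le Ce^{-cn}.
\]
Moreover, $\FM(d,\Poi(\mu_c))$ is transient.
\end{theorem}

In particular, the transition is discontinuous: $\E[V]$ is bounded for $\mu\le\mu_c$, while $V=\infty$ almost surely for $\mu>\mu_c$.

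Now run the process on the finite tree made up of levels $0,\dots,n$, and let $\mathcal C_n$ be the time needed to visit every site. In the Poisson case, Hermon proved that $cn\log n\le\mathcal C_n\le e^{C\sqrt n}$ with high probability \cite{Her18}. By \cite[Theorem 1.1]{HJJ19b}, the lower bound is sharp when $\mu$ exceeds a large multiple of $d^2$, and the upper bound is sharp, up to the value of $C$, when $\mu\le d/100$. Whether there is a sharp transition is part of \cite[Question 1.2]{HJJ19b}. We show that the fast regime ends at $\mu_c$.

\begin{theorem}\label{thm:cover}
If $\FM(d,\pi)$ is recurrent, then $\P(\mathcal C_n\le Cn\log n)\to1$ for some $C$. If $\pi=\Poi(\mu)$ with $\mu<\mu_c$, then $\P(\mathcal C_n\geq cn^2/\log n)\to1$ for some $c>0$.
\end{theorem}

For example, the one-per-site model covers the binary tree in time $O(n\log n)$. It was asked in \cite{HJJ16} whether this time is polynomial in $n$. We do not expect our lower bound to be sharp. The order of $\mathcal C_n$ for $d/100<\mu\le\mu_c$ is not determined here.

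\subsection{Overview of proofs}
Our argument resembles one that Bailey, Junge, and Liu used for the frog model with drift \cite{BJL23}. They separate a proof of recurrence into two stages. An estimate over a bounded time interval shows that a subtree returns a large constant number of particles. A self-similar bootstrap, of the kind introduced in \cite{HJJ16,HJJ17}, is then needed only above that constant, where there is room to spare. In \cite{BJL23} the first stage comes from a branching random walk approximation as $d\to\infty$. Here $d$ is fixed, and we extract the first stage from recurrence itself.

The difficulty is that infinitely many root visits might arise from particles passing back and forth between subtrees, none of which returns infinitely many on its own. Proposition~\ref{prop:dichotomy} excludes this. We cannot use non-backtracking paths, since any loss could move the critical point. Instead we study the largest amount by which the output of a subtree exceeds two thirds of its input. A sub-Gaussian bound for this surplus shows that, if its mean is infinite, then $k$ entering particles produce of order $k\sqrt{\log k}$ exits with probability bounded below. This small gain can be iterated.

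The second stage is Proposition~\ref{prop:criterion}. Many exits let activation spread reliably over many levels, which produces still more exits. Michelen and Rosenberg used such a loop, without keeping track of time, to prove recurrence at high density on non-amenable trees \cite{MR20}. Our version gives a polynomial rate, which we then improve to a linear one. As for the contact process \cite{BG90}, having a finite-size criterion also settles the critical case.

The thresholds $R$ in Section~\ref{sec:strong} are analogues of the cascade variables of \cite{HJJ19b}, and our upper bound on $\mathcal C_n$ follows the outline of that paper. The lower bound uses sprinkling in the manner of \cite{ACCFR83}.

\subsection{Organization}
Section~\ref{sec:subtree} introduces the subtree process and our basic estimates. Section~\ref{sec:dichotomy} proves a dichotomy for its output. Theorems~\ref{thm:strong}, \ref{thm:critical}, and \ref{thm:cover} are proven in Sections~\ref{sec:strong}, \ref{sec:critical}, and \ref{sec:cover}, respectively.

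\section{The subtree process and its properties}\label{sec:subtree}

We write $\bar v$ for the parent of $v$ and $\T(v)$ for the subtree formed by $v$ and its descendants. The \emph{depth} of a site of $\T(v)$ is its distance from $v$. The first visit time to $x$ is $\tau_x$, and $\mu$ is the mean of $\pi$. Unless we say otherwise, $c,C>0$ depend only on $d$ and $\pi$ and may change from one occurrence to the next. We often use the Chernoff bound $\P(X<\E[X]/2)\le e^{-\E[X]/8}$ for binomial $X$.

\subsection{The process}
For $v\ne\varnothing$, the \emph{subtree process} $(v,k)$ takes place on $\T(v)$. At time $0$ we add $k$ active particles at $v$. If $k\geq1$, they activate the dormant particles there. A particle that jumps from $v$ to $\bar v$ is said to \emph{exit} and is removed. Let $F_v(k,t)$ be the number of exits by time $t$, and let $F_v(k)=F_v(k,\infty)$. We drop $v$ when no confusion can result. We use two constructions of these processes and of $\FM(d,\pi)$. They give the same law for the numbers of particles crossing each edge at each time.

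In the \emph{path construction}, each particle is assigned a random walk path in advance. Then $\tau_x$ is the least total duration of a chain of particles in which the first is initially active, each hits the starting site of the next, and the last hits $x$. Hence removing particles, pausing them, or ignoring activations can only delay visits and exits. Also, a fastest chain uses just one of the particles starting at $v$. Let $F^*(t)$ denote $F(1,t)$ with $\eta(v)$ set to $0$. It follows that, given $\eta(v)$,
\begin{equation}\label{eq:single}
F(k,t)\text{ is at most a sum of $k+\eta(v)$ (dependent) copies of }F^*(t).
\end{equation}

In the \emph{stack construction}, which goes back to \cite{DF91}, each site carries an independent sequence of uniformly chosen neighbors, called instructions. The $m$th departure from the site follows its $m$th instruction. Let $N_{x,y}(m)$ be the number of the first $m$ instructions at $x$ that point to $y$. Let $u_t(x)$ be the number of active particles at $x$, summed over the times $0,\dots,t$. In the process $(v,k)$, we have $u_{-1}=0$, $u_t=0$ off $\T(v)$, and for $x\in\T(v)$,
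\begin{equation}\label{eq:recursion}
\begin{split}
u_t(x)&=a_t(x)+\eta(x)\ind{a_t(x)>0},\\
a_t(x)&=k\ind{x=v}+\sum_{y\sim x}N_{y,x}(u_{t-1}(y)).
\end{split}
\end{equation}
We write $u^{v,k}_t$ to specify the process, so that $F_v(k,t)=N_{v,\bar v}(u^{v,k}_{t-1}(v))$. The full model is the case $v=\varnothing$, $k=1$, $\eta(\varnothing)=0$, and there $V_t=u_t(\varnothing)-1$.

The stacks couple all of these processes, and we use this coupling by default. The recursion \eqref{eq:recursion} is increasing in $k$, $\eta$, and $u_{t-1}$. Induction on $t$ therefore gives the following.

\begin{fact}\label{fact:compare}
Let $u_t=u_t^{v,k'}$ and let $w$ be a strict descendant of $v$.
\begin{enumerate}[(a)]
\item If at least $k$ jumps from $\bar w$ to $w$ are made by time $s$, then $u_{s+t}\geq u_t^{w,k}$ on $\T(w)$ for all $t$, and at least $F_w(k,t)$ jumps from $w$ to $\bar w$ are made by time $s+t$.
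\item If at most $k$ jumps from $\bar w$ to $w$ are made by time $t$, then $u_t\le u_t^{w,k}$ on $\T(w)$, and at most $F_w(k)$ jumps from $w$ to $\bar w$ are made by time $t$.
\end{enumerate}
\end{fact}

The depth of a particle is a nearest neighbor walk with drift $\nu\coloneqq(d-1)/(d+1)\geq1/3$, and conditioning it to hit $-1$ reverses the drift until it does so. The gambler's ruin formula and Markov's inequality give the next fact.

\begin{fact}\label{fact:walk}
A walk from depth $i$ exits with probability $d^{-i-1}$, and exits within $6(i+1)$ steps with probability at least $d^{-i-1}/2$. A walk from $v$ reaches depth $\ell$ within $12\ell$ steps, before exiting, with probability at least $1/4$.
\end{fact}

\subsection{Producing exits}
Our first lemma converts visited sites into exits.

\begin{lemma}\label{lem:explore}
In the path construction, let $E(x,s)$ be events determined by the number and paths of the particles initially dormant at $x$, and let $\theta(x,s)=\P(E(x,s))$. Set $I=\sum_x\mathbf 1_{E(x,\tau_x)}$ and $\Sigma=\sum_x\theta(x,\tau_x)$, with both sums over visited sites. Then for every $a>0$,
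\[
\P(\Sigma\geq a,\ I\le a/4)\le e^{-a/4}.
\]
\end{lemma}

\begin{proof}
List the visited sites in order of $\tau_x$, breaking ties by a fixed rule. The paths of the initial particles, together with the particles of the first $i$ listed sites, determine the next site and its visit time. Given this information, the particles of that site have their original law. An event $E$ of probability $\theta$ satisfies $\E[e^{-\mathbf 1_E}]\le e^{-\theta/2}$. So, if $\Sigma_i$ and $I_i$ are the partial sums along the list, then $\exp(\Sigma_i/2-I_i)$ is a supermartingale started at $1$. Its limit is at least $e^{a/4}$ on the event in question. Apply Fatou's lemma and Markov's inequality.
\end{proof}

Let $\mathcal H(n,t)$ be the event that the process $(v,1)$ visits at least half of the sites of depth $n$ by time $t$. On this event it also visits half of the sites of each smaller depth. For $s\le t$, take $E(x,s)$ to be the event that some particle from $x$ exits within $6n+6$ steps, and for $s>t$ take it to be empty. Fact~\ref{fact:walk} gives $\Sigma\geq qn/(4d)$ on $\mathcal H(n,t)$. With $c_0=q/(16d)$, we obtain
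\begin{equation}\label{eq:half}
\P\bigl(F(1,t+6n+6)\geq c_0n\bigr)\geq\P(\mathcal H(n,t))-e^{-c_0n}.
\end{equation}

The second lemma trades a larger input for a more reliable output.

\begin{lemma}\label{lem:amplify}
Let $k,\ell\geq1$ and $M=d^\ell$.
\begin{enumerate}[(a)]
\item Start $128Mk$ walks at $v$ and stop each when it exits or reaches depth $\ell$. With probability at least $1-e^{-M}$, at least $M/2$ sites of depth $\ell$ hold $k$ or more walks at time $12\ell$.
\item If $\P(F(k,t)\geq L)\geq p$ for some $t\le\infty$, then
\[
\P\bigl(F(128Mk,t+18\ell)<pL/16\bigr)\le2e^{-pM/16}+e^{-pL/64}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If the event in (a) fails, then some set of at least $M/2$ sites of depth $\ell$ holds fewer than $Mk$ walks. For a fixed set, this count is binomial with mean at least $16Mk$, by Fact~\ref{fact:walk} and symmetry. A union bound gives failure probability at most $2^Me^{-2M}\le e^{-M}$.

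For (b), use the path construction. Move the added particles as in (a), ignoring activations. Then run the subtree process with $k$ particles for time $t$ at each of the sites found in (a), pausing particles as they leave these subtrees. Except with probability $e^{-pM/16}$, at least $pM/4$ of these independent processes have $L$ or more exits. This leaves at least $pML/4$ particles at depth $\ell-1$. Each independently exits $\T(v)$ in the next $6\ell$ steps with probability at least $1/(2M)$. One more Chernoff bound finishes the proof.
\end{proof}

\subsection{Good pairs}
Set $B=2(d+1)$ and let $w$ be a child of a site $x$. For $j\geq0$ and $t\le\infty$, call the pair $(x,w)$ \emph{$(j,t)$-good} if
\begin{enumerate}[(i)]
\item $F_w(B^j,t)\geq B^{j+2}$, and
\item $N_{x,y}(B^{i+1})\geq B^i$ for $i\in\{j,j+1\}$ and all $y\sim x$.
\end{enumerate}
This depends only on the stack at $x$ and on the stacks and particle counts in $\T(w)$. Condition (ii) fails with probability at most $Be^{-B^j/4}$.

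Suppose that the pair is $(j,t)$-good and that $u_s(x)\geq B^{j+1}$ in one of our processes. Then $B^j$ jumps to $w$ are made by time $s+1$. By Fact~\ref{fact:compare}, $B^{j+2}$ jumps back are made by time $s+t+1$. Thus,
\begin{equation}\label{eq:relay}
u_s(x)\geq B^{j+1}\implies
\begin{cases}
u_{s+t+2}(x)\geq B^{j+2},\text{ and}\\
\text{$x$ sends $B^{j+1}$ particles to each neighbor by time $s+t+2$.}
\end{cases}
\end{equation}
Here and below, ``sends $m$ particles'' means that at least $m$ jumps are made.

\section{A dichotomy for the subtree process}\label{sec:dichotomy}

Define the \emph{surplus} of $\T(v)$ by
\[
S_v=\sup_{k\geq0}\bigl(F_v(k)-\tfrac23k\bigr)\in[0,\infty].
\]
At most $1+V_t$ jumps leave the root by time $t$. So Fact~\ref{fact:compare} gives $V_t\le\frac23(1+V_t)+\sum_wS_w$, with the sum over the children of the root. Therefore,
\begin{equation}\label{eq:VS}
V\le2+3\sum_wS_w.
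\end{equation}
The goal of this section is the following.

\begin{proposition}\label{prop:dichotomy}
Either $S_v$ has a finite exponential moment, or $\P(F(1)=\infty)>0$.
\end{proposition}

\subsection{The truncated surplus}
A superscript $n$ indicates that the dormant particles at depth $n$ or more below $v$ have been deleted. Since $F_v^n(k,t)=F_v(k,t)$ for $n>t$, we have $F^n_v(k)\uparrow F_v(k)$ and $S_v^n\uparrow S_v$. Let
\[
\beta=\frac{16}{5(d+3)}\qquad\text{and}\qquad b=\frac{2d}3+\frac1\beta=\frac{47d+45}{48}.
\]
These are chosen so that $\beta\le16/25$, $d\beta^2\le.86$, and $b<d+1$. Define
\[
\xi_v=\max_{y\sim v}\sup_{m\geq0}\bigl(bN_{v,y}(m)-m\bigr).
\]
Each supremum is that of a random walk with bounded steps and negative drift, so $\xi_v$ has an exponential moment. For $n\geq1$, put
\[
Y^n=\eta(v)+\xi_v+\sum_{w\colon\bar w=v}S_w^{n-1}.
\]
The summands are independent.

\begin{lemma}\label{lem:local}
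In the process $(v,k)$ truncated at depth $n\geq1$, at most $\beta(k+Y^n)$ jumps are made from $v$ to any one neighbor. In particular, $F_v^n(k)\le\beta(k+Y^n)$ and $S_v^n\le\beta Y^n$. If $k\geq24Y^n$, then no neighbor receives more than $2k/3$ jumps from $v$.
\end{lemma}

\begin{proof}
Fix $t$ and let $z=\max_yN_{v,y}(u_t(v))$, which is finite. By Fact~\ref{fact:compare}, a child $w$ makes at most $\frac23z+S_w^{n-1}$ returns by time $t$. Hence
\[
bz\le u_t(v)+\xi_v\le k+Y^n+\tfrac{2d}3z,
\]
which gives $z\le\beta(k+Y^n)$. Let $t\to\infty$. The last claim holds because $25\beta/24\le2/3$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $A_n=1+\E[S^n]$. Then $A_n\le A_{n+1}\le CA_n<\infty$. For $n\geq1$ and $0\le r\le A_n$,
\[
\E[e^{cY^n/A_n}]\le C\qquad\text{and}\qquad\P(Y^n\geq rA_n)\le Ce^{-cr^2}.
\]
\end{lemma}

\begin{proof}
Since $F^0(k)\sim\Bin(k,1/d)$, a union bound over $k$ shows that $S^0$ has an exponential moment. The first claim now follows from Lemma~\ref{lem:local}.

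Choose $\lambda_0>0$ so that $\log\E[e^{\lambda X}]\le\lambda/\lambda_0$ for $0\le\lambda\le\lambda_0$, both for $X=S^0$ and for $X=\eta(v)+\xi_v$. Let $\psi_i(\lambda)=\log\E[e^{\lambda S^i}]$. Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:psi}
\psi_i(\lambda)\le\lambda/\lambda_0+d\psi_{i-1}(\beta\lambda),\qquad0\le\lambda\le\lambda_0.
\end{equation}
Write $A=A_n$. Since $e^{\beta x}-1\le x+\beta^2(e^x-1)$ for $x\geq0$, we have for $1\le i\le n$ that
\[
\psi_i(\lambda)\le\lambda/\lambda_0+d\lambda A+.86\bigl(e^{\psi_{i-1}(\lambda)}-1\bigr).
\]
Let $\delta=.009/(d+1/\lambda_0)$. As $.009+.086<\log1.1$, induction shows that $\psi_i(\delta/A)\le\log1.1$ for all $i\le n$.

Given $\lambda\le\lambda_0$, let $\ell\geq0$ be least with $\beta^\ell\lambda\le\delta/A$. Use $\psi_{n-1}\le\psi_n$ and iterate \eqref{eq:psi} $\ell$ times to get
\[
\psi_n(\lambda)\le2d^\ell\le2\beta^{-2\ell}\le C(1+\lambda^2A^2).
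\]
Thus $\log\E[e^{\lambda Y^n}]\le1+d\psi_n(\lambda)\le C(1+\lambda^2A^2)$. Taking $\lambda=\lambda_0/A$ gives the moment bound. Markov's inequality, with $\lambda$ a small constant multiple of $r/A$, gives the tail bound.
\end{proof}

\subsection{Superlinear output}
The next lemma is the main step. We show that the mean size of the visited set has nearly stopped growing by the time the input is $A_n\sqrt{\log A_n}$. Because the added particles act independently, a constant fraction of this size must already be present at input $A_n/\sqrt{\log A_n}$.

\begin{lemma}\label{lem:superlinear}
If $A_n\to\infty$, then $\P\bigl(F(k)\geq ck\sqrt{\log k}\bigr)\geq c$ for all large $k$.
\end{lemma}

\begin{proof}
Take $n$ large, write $A=A_n$ and $Y=Y^n$, and set
\[
m=\bigl\lceil A\sqrt{\log A}\bigr\rceil,\qquad k_n=\bigl\lceil A/\sqrt{\log A}\bigr\rceil.
\]
Give each site of depth $i<n$ the weight $d^{-i}$. Let $W_v^n(k)$ be the total weight of such sites that are visited in the truncated process $(v,k)$, and let $\phi(k)=\E[W_v^n(k)]$. In the path construction, whether $x$ is visited is independent of the particles dormant at $x$. Separating the added particles from the others gives
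\begin{equation}\label{eq:wald}
F^n(k)=X+G,\qquad X\sim\Bin(k,1/d),\quad G\geq0,\quad\E[G]=\mu\phi(k)/d.
\end{equation}

\emph{Step 1: $\phi(m)\geq cA$.} By Lemma~\ref{lem:local}, the supremum defining $S^n$ is attained at some $k\le24Y$. By Lemma~\ref{lem:tail}, there is a constant $K$ with
\[
\E[S^n\ind{24Y>KA}]\le\frac{24\E[Y^2]}{KA}\le A/4.
\]
Hence $\E[\max_{k\le KA}(F^n(k)-\frac23k)]\geq3A/4-1$. Rounding $k$ up to a multiple of $\lceil A/4\rceil$ lowers $F^n(k)-\frac23k$ by at most $A/4$. Only a bounded number of multiples arise, so one of them, with $k\le(K+1)A$, has $\E[(F^n(k)-\frac23k)^+]\geq cA$. By \eqref{eq:wald}, this expectation is at most $\E[S^0]+\mu\phi(k)/d$. For large $n$ we conclude that $\phi(m)\geq\phi(k)\geq cA$.

\emph{Step 2: $\phi(3m)-\phi(2m)\le A^{1-2\epsilon}$ for a constant $\epsilon>0$.} If $Y\le m/8$, then no child of $v$ receives more than $2m$ jumps from $v$ in the truncated process $(v,3m)$. On this event Fact~\ref{fact:compare} gives
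\[
W_v^n(3m)\le1+\frac1d\sum_{w\colon\bar w=v}W_w^{n-1}(2m).
\]
The right side has mean at most $1+\phi(2m)$. The complementary event has probability at most $CA^{-c}$ by Lemma~\ref{lem:tail}.

To bound its contribution, apply Lemma~\ref{lem:explore} with $E(x,s)$ the event that $x$ has a dormant particle and the first such particle exits. Then $\Sigma=qW^n(3m)/d$, so
\[
\P\bigl(qW^n(3m)/d\geq a\bigr)\le\P\bigl(F^n(3m)>a/4\bigr)+e^{-a/4}.
\]
Integrating and using Lemmas~\ref{lem:local} and~\ref{lem:tail} gives $\E[W^n(3m)^2]\le C+C\E[(3m+Y)^2]\le Cm^2$. By Cauchy--Schwarz, $\phi(3m)\le1+\phi(2m)+CmA^{-c}$, which proves the claim for large $n$.

\emph{Step 3: $\phi(k_n)\geq cA$.} In the path construction, condition on the dormant particles and their paths. Let $s_x$ be the conditional probability that $x$ is not visited when one particle is added at $v$. With $k\geq1$ added particles, $x$ is visited exactly when one of them would suffice alone. So,
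\[
\phi(k)=\sum_{i<n}d^{-i}\sum_{x\text{ of depth }i}\E[1-s_x^k].
\]
We claim that for all $s\in[0,1]$,
\[
1-s^m\le A^\epsilon(s^{2m}-s^{3m})+C(1-s^{k_n}).
\]
If $s^{2m}\geq A^{-\epsilon}$, the first term suffices. Otherwise $s^{k_n}\le A^{-\epsilon k_n/(2m)}\le e^{-\epsilon/4}$, and the second term suffices. Substituting $s=s_x$, summing, and using Steps 1 and 2 gives $cA\le A^{1-\epsilon}+C\phi(k_n)$, as needed.

Now $\E[F^n(k_n)]\geq cA$ by \eqref{eq:wald}, while $\E[F^n(k_n)^2]\le\E[(k_n+Y)^2]\le CA^2$. The Paley--Zygmund inequality gives $\P(F(k_n)\geq cA_n)\geq c$. Given a large $k$, take the largest $n$ with $k_n\le k$. Then $CA_n\geq A_{n+1}>k\sqrt{\log k}$, and the lemma follows by monotonicity in $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
If $A_n$ is bounded, then $S_v$ has an exponential moment by Lemma~\ref{lem:tail} and monotone convergence. Suppose that $A_n\to\infty$, and fix a child $w$ of $v$.

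For large $j$, let $M$ be the least power of $d$ exceeding $j^{1/4}$, and let $k=\lfloor B^j/(128M)\rfloor$. Then $k\sqrt{\log k}\geq cj^{1/4}B^j$. By Lemmas~\ref{lem:superlinear} and~\ref{lem:amplify}, the pair $(v,w)$ fails to be $(j,\infty)$-good with probability at most $C\exp(-cj^{1/4})$. This is summable. So for some $J$, with positive probability the pair is $(j,\infty)$-good for every $j\geq J$. On this event, repeated use of \eqref{eq:relay} gives $F_v(B^{J+1})=\infty$. By \eqref{eq:single}, $F^*(\infty)$ is infinite with positive probability, and hence so is $F(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:strong}}\label{sec:strong}

\subsection{A finite-size criterion}
For $\kappa\geq1$, say that $H(\kappa)$ holds if there are $p,C>0$ with
\[
\P\bigl(F(1,Cm^\kappa)\geq m\bigr)\geq p\qquad\text{for all }m\geq1.
\]
Note that this implies $\P(F(1)=\infty)\geq p$.

\begin{proposition}\label{prop:criterion}
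For $p,q_0>0$ there is an integer $L_0=L_0(d,p,q_0)$ with the following property. If $q\geq q_0$ and $\P(F(1,T)\geq L_0)\geq2p$ for some finite $T$, then $H(8)$ holds.
\end{proposition}

\begin{proof}
Constants in this proof depend only on $d$, $p$, and $q_0$. We claim that if $L$ is large, $T\geq L$, and $\P(F(1,T)\geq L)\geq p$, then
\begin{equation}\label{eq:square}
\P\bigl(F(1,L^4T)\geq L^2\bigr)\geq\P\bigl(F(1,T)\geq L\bigr)-1/L.
\end{equation}
Choose $j$ with $B^j\le\sqrt L<B^{j+1}$. Call a site good if it forms a $(j,2T)$-good pair with its first child. Apply Lemma~\ref{lem:amplify} with $k=1$ and $M$ the largest power of $d$ with $128M\le B^j$. This shows that each site is good except with probability $Ce^{-c\sqrt L}$.

Let $n=L^3$. By Markov's inequality, except with probability $2nCe^{-c\sqrt L}$, at least half of the sites of depth $n$ have only good strict ancestors in $\T(v)$. If also $F_v(1,T)\geq L$, then $u_T(v)\geq B^{j+1}$, and \eqref{eq:relay} shows that all of these sites are visited by time $T+n(2T+2)$. Now \eqref{eq:half} gives \eqref{eq:square}, since for large $L$ we have $c_0n\geq L^2$ and $T+n(2T+2)+6n+6\le L^4T$.

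Let $L_i=L_0^{2^i}$, with $L_0$ large enough that the claim applies and $\sum_i1/L_i\le p$. We may increase $T$ so that $T\geq L_0$. Iterating \eqref{eq:square} gives $\P(F(1,TL_i^4)\geq L_i)\geq p$ for all $i$. Each $m>L_0$ satisfies $m\le L_i\le m^2$ for some $i$, so $H(8)$ holds.
\end{proof}

\subsection{From polynomial to linear output}
Assume $H(\kappa)$. Apply Lemma~\ref{lem:amplify} with $k=1$, $L=\lceil16B^{j+2}/p\rceil$, and $M$ the largest power of $d$ with $128M\le B^j$. We find times $t_j=CB^{j\kappa}$ such that every pair satisfies
\begin{equation}\label{eq:bad}
\P\bigl((x,w)\text{ is not $(j,t_j)$-good}\bigr)\le Ce^{-cB^j}.
\end{equation}
Let $J\geq0$ be least such that the pair is $(j,t_j)$-good for all $j\geq J$, and define its \emph{threshold} to be $R(x,w)=B^{J+1}$. By \eqref{eq:bad}, $\P(R(x,w)>r)\le Ce^{-cr}$.

\begin{lemma}\label{lem:cascade}
Assume $H(\kappa)$. If $u_s(x)\geq R=R(x,w)$, then for every $m\geq1$ the site $x$ sends $m$ particles to each neighbor by time $s+C(R+m)^\kappa$. Consequently, let $x_0,\dots,x_n$ be a path in the tree on which the process runs, let $w_i$ be a child of $x_i$, and put $R_i=R(x_i,w_i)$. Then
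\[
u_s(x_0)\geq R_0\implies u_{s'}(x_n)\geq R_n\quad\text{for }s'=s+C\sum_{i=0}^nR_i^\kappa.
\]
\end{lemma}

\begin{proof}
Let $j\geq J$ be least with $B^{j+1}\geq m$, so that $B^j\le R+m$. Apply \eqref{eq:relay} at the scales $J,\dots,j$ in turn. This takes time at most $\sum_{i\le j}(t_i+2)\le CB^{j\kappa}$. For the second claim, use the first at each $x_i$ with $m=R_{i+1}$.
\end{proof}

\begin{lemma}\label{lem:linear}
If $\P(F(1)=\infty)>0$, then $H(1)$ holds.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:criterion} gives $H(8)$, say with constant $p$. Pair each site with its first child. In the process $(v,1)$, we have $u_\infty(v)=\infty$ with probability at least $p$. So there is a fixed $s$ such that $u_s(v)$ is at least the threshold of $v$ with probability at least $p/2$.

Along the path to any site of depth $n\geq1$, the sum $\sum_iR_i^8$ has mean at most $Cn$. Two applications of Markov's inequality give a constant $K$ such that, with probability at least $1-p/4$, this sum is at most $Kn$ for at least half of these sites. Lemma~\ref{lem:cascade} then gives $\P(\mathcal H(n,Cn))\geq p/4$. By \eqref{eq:half}, $\P(F(1,Cn)\geq c_0n)\geq p/8$ for all large $n$, which implies $H(1)$.
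\end{proof}

From now on, thresholds are defined with $\kappa=1$. The next lemma supplies a place for the cascade to begin.

\begin{lemma}\label{lem:seed}
Assume $H(1)$ and fix $K\ge1$. There are $c,C>0$, also depending on $K$, such that with probability at least $1-Ce^{-cn}$, some site $x$ of level at most $n$ has $u_{Cn}(x)\geq Kn$ in $\FM(d,\pi)$.
\end{lemma}

\begin{proof}
Use the path construction. Choose an integer $r$ with $\pi([r,\infty))\le p/2$. By $H(1)$ and \eqref{eq:single}, $\P(F^*(Crm)\geq m)\geq p/(2r)$ for all $m$. So, once a site $y\neq\varnothing$ is visited, the particles initially in $\T(y)$ alone produce $Kn$ exits from $\T(y)$ within $Cn$ steps with probability at least $qp/(2r)$. For disjoint subtrees these events are independent of one another and of the path of the initial particle.

The range of the initial particle is a growing finite tree whose number of childless vertices never decreases. When the particle first reaches a positive even level, its next three steps go down, up, and down to a different child with a fixed positive probability. These trials are independent, and each success increases the number of childless vertices. Except with probability $Ce^{-cn}$, the particle passes level $n/4$ by time $n$ and its range at that time has at least $cn$ childless vertices. Their subtrees are disjoint. Except with probability $e^{-cn}$, one of them produces the required exits, and we take $x$ to be the parent of that vertex.
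\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
By \eqref{eq:VS} and Proposition~\ref{prop:dichotomy}, recurrence implies $\P(F(1)=\infty)>0$. This is our only use of recurrence. Lemma~\ref{lem:linear} gives $H(1)$.

A \emph{decorated path} is a downward path $\varnothing=x_0,\dots,x_n$ together with a child $w_i$ of each $x_i$, where $w_i\ne x_{i+1}$ for $i<n$. Its thresholds $R_0,\dots,R_n$ depend on disjoint sets of sites, so they are independent. There are at most $d^{2n+1}$ decorated paths. Since thresholds have uniform exponential tails, there is $K\geq2$ such that, with probability at least $1-e^{-n}$, every decorated path has $\sum_iR_i\le Kn$.

Suppose that this event and that of Lemma~\ref{lem:seed} both occur. Take a decorated path through the site $x$ from that lemma, and apply Lemma~\ref{lem:cascade} along it from $x$ up to the root. The root reaches its threshold by time $Cn$, and then $u_{Cn}(\varnothing)\geq Kn$ for a larger $C$. Now apply Lemma~\ref{lem:cascade} downward along every decorated path. We get $V_{Cn}\geq n$ and $D_{Cn}\geq n$. This proves \eqref{eq:linear}.

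We turn to \eqref{eq:occupied}. At each fixed even time the root is occupied with positive probability, so it is enough to treat large even times $t$. Put $a=\lceil\sqrt t\rceil$. Call a downward path $\varnothing=x_0,\dots,x_{2t}$ \emph{typical} if
\[
\tau_{x_n}\le Cn\ \text{ for }a\le n\le2t,\qquad
\tau_{x_{n+a}}-\tau_{x_n}\le Ca\ \text{ for }a\le n\le t.
\]
We claim that, for a suitable $C$, a given path is typical with probability $1-o(1)$. The first condition follows from \eqref{eq:linear}. For the second, decorate the path. Call $i\geq1$ a \emph{starter} if the first instruction at $x_i$ points to $w_i$ and $F_{w_i}(1,s)\geq R_i$. These events are independent. Since $R_i$ is finite and $\P(F(1)=\infty)>0$, they have probability at least $c$ when $s$ is a large constant. If $i$ is a starter, then $x_i$ reaches its threshold by time $\tau_{x_i}+1+s$. Except with probability $Cte^{-ca}$, every block of $a$ consecutive indices in $[1,2t]$ contains a starter and has $\sum R_i\le Ca$. Applying Lemma~\ref{lem:cascade} from a starter in $(n-a,n]$ proves the claim. By symmetry and Markov's inequality, with probability $1-o(1)$ at least half of the paths are typical.

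Now apply Lemma~\ref{lem:explore}, with $E(x,s)$ the event that some particle from $x$ is at the root after exactly $t-s$ steps (empty if $s>t$). On a typical path, the increasing function $g(n)=n-\nu(t-\tau_{x_n})$ has $g(a)<0<g(t)$. Let $n_0$ be the last index with $g(n_0)\le0$. For $n_0\le n\le n_0+a$ we have $|g(n)|\le Ca$. Since $\tau_{x_n}\le Cn$, such $n$ are of order $t$, and
\[
r\coloneqq t-\tau_{x_n}=n/\nu+O(\sqrt t)
\]
has the same parity as $n$. Let $Z$ be the nearest neighbor walk on $\mathbb Z$ with drift $\nu$ and $Z_0=0$. By the hitting time theorem and the local central limit theorem, a walk from $x_n$ first reaches the root at step $r$ with probability
\[
\frac nr\P(Z_r=-n)=\frac nrd^{-n}\P(Z_r=n)\geq\frac{cd^{-n}}{\sqrt t}.
\]
Hence $\sum_nd^n\theta(x_n,\tau_{x_n})\geq c$ on a typical path. The average of this sum over all paths is $\Sigma$, so $\P(\Sigma\geq c)\to1$. Lemma~\ref{lem:explore} gives $\P(I\geq1)\geq1-e^{-c/4}-o(1)$. If $I\geq1$, then the root is occupied at time $t$.
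\end{proof}

\section{Proof of Theorem~\ref{thm:critical}}\label{sec:critical}

The last proof shows that
\begin{equation}\label{eq:iff}
\FM(d,\pi)\text{ is recurrent}\iff\P(F(1)=\infty)>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Suppose that $\FM(d,\Poi(\mu_c))$ is recurrent. Choose $p>0$ with $\P(F(1)=\infty)>2p$, let $q_0=1-e^{-\mu_c/2}$, and take $L_0$ from Proposition~\ref{prop:criterion}. For some finite $T$ we have $\P(F(1,T)\geq L_0)>2p$. This event involves finitely many sites, so its probability is continuous in $\mu$. The inequality therefore holds for some $\mu\in(\mu_c/2,\mu_c)$. By Proposition~\ref{prop:criterion} and \eqref{eq:iff}, the model with this density is recurrent. This contradicts the definition of $\mu_c$.

Now let $\FM(d,\pi)$ be transient. By \eqref{eq:iff} and Proposition~\ref{prop:dichotomy}, the surplus has an exponential moment. By \eqref{eq:VS}, so does $V$.

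Fix a ray $\varnothing=x_0,x_1,\dots$. For $i\geq1$, let $X_i=\eta(x_i)+\xi_{x_i}+\sum_wS_w$, with the sum over the children $w\ne x_{i+1}$ of $x_i$. These variables are i.i.d.\ with an exponential moment. Set $U_1=0$ and $U_{i+1}=\beta(U_i+X_i)$. Let $k_i(t)$ count the jumps from $x_{i-1}$ to $x_i$ by time $t$, and let $f_i(t)$ count the reverse jumps. We claim that
\begin{equation}\label{eq:upstream}
k_i(t)\le\tfrac23f_i(t)+U_i+\beta^{i-1}(1+V).
\end{equation}
This is clear for $i=1$. Assume it for $i$, and let $z=\max_yN_{x_i,y}(u_t(x_i))$, which bounds both $f_i(t)$ and $k_{i+1}(t)$. As in Lemma~\ref{lem:local},
\[
bz\le u_t(x_i)+\xi_{x_i}\le\tfrac{2d}3z+f_{i+1}(t)+X_i+U_i+\beta^{i-1}(1+V).
\]
Solving for $z$ gives \eqref{eq:upstream} for $i+1$.

Let $K$ be a large integer. Call $i$ a \emph{barrier} if $U_i\le K$, $\eta(x_i)\le K$, and the first $6K+3$ instructions at $x_i$ point to $x_{i-1}$. Since $\sum_{i\le n}U_i\le2\sum_{i\le n}X_i$, we can choose $K$ so that, except with probability $Ce^{-cn}$, at least $n/4$ indices in $[n/2,n)$ have $U_i\le K$. The stacks and particle counts outside $\T(x_i)$ determine $U_i$ and all earlier barriers. Given them, an index with $U_i\le K$ is a barrier with probability at least $c$. So, except with probability $Ce^{-cn}$, we have $V\le n$ and there is a barrier $i\in[n/2,n)$.

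For large $n$, this barrier satisfies $\beta^{i-1}(1+V)\le1$. If $u_{t-1}(x_i)\le6K+3$, then no child of $x_i$ is visited by time $t$, and \eqref{eq:upstream} gives
\[
u_t(x_i)\le k_i(t)+K\le\tfrac23(6K+3)+2K+1=6K+3.
\]
By induction on $t$, no child of $x_i$ is ever visited. Thus $\P(x_n\text{ is visited})\le Ce^{-cn}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cover}}\label{sec:cover}

The \emph{height} of a site of a finite tree is its distance to the leaves below it. We use the same particle counts and stacks as on $\T_d$, except that all instructions at a leaf point to its parent. Write $F^{[h]}(k,t)$ for the number of exits from a subtree of height $h$. A process started at height $h$ agrees with its infinite version up to time $h$. Fact~\ref{fact:compare}, Lemma~\ref{lem:explore}, Lemma~\ref{lem:amplify}(a) for $\ell\le h$, and \eqref{eq:relay} hold on finite trees with the same proofs.

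\subsection{The upper bound}
We begin with two random walk estimates.

\begin{lemma}\label{lem:finitewalk}
Consider a subtree of height $h$ with top vertex $v$.
\begin{enumerate}[(a)]
\item Fix $h_1$ and suppose $h>h_1$. With constants depending on $h_1$, a walk from height $h_1$ exits within $r$ steps with probability at least $crd^{-h}$ whenever $Ch\le r\le d^h$.
\item A walk from $v$ hits a given leaf $z$ within $Cd^h$ steps, before exiting, with probability at least $1/(2h+2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), extend the height process to a walk on $\mathbb Z_{\geq0}$ with downward drift and reflection at $0$. Its excursions from $h_1$ are i.i.d.\ with finite mean length. By the gambler's ruin formulas, an excursion reaches $h+1$ with a probability $\rho$ of order $d^{-h}$, and the conditional mean time to do so is at most $Ch$. Let $\delta>0$ be a small constant. For each $i\le\delta r$, with probability at least $1/2$ the first $i-1$ excursions miss $h+1$ and have total length at most $r/2$. The $i$th then reaches $h+1$ within $r/2$ steps with probability at least $\rho/2$. Sum these disjoint possibilities over $i$.

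For (b), the probability of hitting $z$ from $x$ before exiting is $g(x)=(h+1-i)/(h+1)$, where $i$ is the height of the nearest common ancestor of $x$ and $z$. In particular, $g(v)=1/(h+1)$. By reversibility, a walk from $v$ makes on average $\deg(x)\le d+1$ visits to $x$ before exiting. So the conditional mean time to hit $z$ is at most
\[
\frac{d+1}{g(v)}\sum_xg(x)\le C\sum_{i=0}^hd^i(h+1-i)\le Cd^h.
\]
Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:finitegood}
If $\FM(d,\pi)$ is recurrent, there are $c_1,C_1>0$ such that whenever $B^j\le c_1d^h$,
\[
\P\bigl(F^{[h]}(B^j,C_1B^j)<B^{j+2}\bigr)\le Ce^{-cB^j}.
\]
\end{lemma}

\begin{proof}
We first find $h_1$ and $p'>0$ such that, for all large $h$, the process $(v,1)$ of height $h$ visits half of the sites of height $h_1$ by time $Ch$ with probability at least $p'$. Use the thresholds of the infinite tree, pairing each site with its first child. The passage from $x_i$ to $x_{i+1}$ in Lemma~\ref{lem:cascade} uses $F_{w_i}(\cdot,t)$ only for $t\le C(R_i+R_{i+1})$. It is therefore valid on the finite tree if this quantity is at most the height of $w_i$. Along a path from $v$ down to height $h_1$, that condition fails somewhere with probability at most $\sum_{i\geq h_1}Ce^{-ci}$. By taking $h_1$ and $K$ large, the probability that it fails or that $\sum_iR_i>Kh$ can be made arbitrarily small. As in Lemma~\ref{lem:linear}, $v$ reaches its threshold by a fixed time with probability at least $p/2$, and Markov's inequality gives the claim with $p'=p/4$.

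We may assume that $j$ is large. If $t_j\le h$, the lemma follows from \eqref{eq:bad}. Otherwise $h\le CB^j$. Let $M=d^\ell$ be the largest power of $d$ with $128M\le B^j$. If $c_1$ is small, then $h-\ell$ is large enough for the claim to apply at depth $\ell$. By Lemma~\ref{lem:amplify}(a) and a Chernoff bound, except with probability $Ce^{-cB^j}$, a fraction $p'/8$ of the sites of height $h_1$ are visited by time $Ch$.

Apply Lemma~\ref{lem:explore} with $E(x,s)$, for $s\le Ch$, the event that some particle from $x$ exits within $r=C_2B^j$ steps. On the event just described, Lemma~\ref{lem:finitewalk}(a) gives $\Sigma\geq c_2r$, with $c_2$ not depending on $C_2$. Choose $C_2$ so that $r\geq Ch$ and $c_2r/4\geq B^{j+2}$. Then choose $c_1$ so that $r\le d^h$. The lemma follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:cover}]
Let $K$ be a large constant. Let $j_*$ be least with $B^{j_*}\geq Kn\log n$, and let $h$ be least with $B^{j_*}\le c_1d^h$. Then $d^h=O(n\log n)$, and $h+1\le2\log_dn$ for large $n$.

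Consider a pair $(x,w)$ in the finite tree with $w$ of height at least $h$. Let $J\in\{0,\dots,j_*+1\}$ be least such that the pair is $(j,C_1B^j)$-good in the finite tree for all $J\le j\le j_*$, and put $R'(x,w)=B^{J+1}$. By Lemma~\ref{lem:finitegood}, these thresholds have uniform exponential tails. Lemma~\ref{lem:cascade} holds for them with $\kappa=1$, provided that the thresholds and $m$ are at most $B^{j_*}$.

With probability tending to $1$, every decorated path from the root to height $h+1$ has $\sum_iR_i'\le Cn$, by the union bound used for Theorem~\ref{thm:strong}. The finite and infinite models agree up to time $n$. So \eqref{eq:linear} shows that $u_n(\varnothing)\geq\max_wR'(\varnothing,w)$ with probability tending to $1$. On these events, every site of height $h+1$ sends $B^{j_*}$ particles to each child by time $O(n\log n)$.

Let $z$ be a leaf and $y$ its ancestor of height $h$. By Fact~\ref{fact:compare}, $z$ is visited within $Cd^h$ further steps unless the process $(y,B^{j_*})$ misses $z$ up to time $Cd^h$. By Lemma~\ref{lem:finitewalk}(b), this has probability at most
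\[
\exp\Bigl(-\frac{Kn\log n}{2h+2}\Bigr)\le d^{-Kn/4}.
\]
Take $K=8$ and sum over the $d^n$ leaves.
\end{proof}

\subsection{The lower bound}
We compare the particles coming back from the leaves with a small increase in the density.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:cover}]
Let $j=\lfloor n/2\rfloor$, $m=\lfloor\epsilon n/\log n\rfloor$, and $t=mj\le n^2$, with $\epsilon>0$ small. Let $u_s$ and $\tau_x$ refer to the finite model. In the path construction, the number of initially dormant particles whose first $t$ steps meet a given site is Poisson. By reversibility, its mean is at most $\mu(d+1)(t+1)$. Each particle contributes at most $t+1$ to $u_t(x)$. A union bound shows that the event
\[
\mathcal E=\{u_t(x)\le n^5\text{ for all }x\}
\]
has probability tending to $1$.

Define a process on $\T_d$ with immigration. At each of the times $j,2j,\dots,mj$, add $dn^5$ active particles to every previously visited site of level $j-1$. Its counts $\tilde u_s$ obey \eqref{eq:recursion} with an extra source term. We claim that on $\mathcal E$, for $s\le t$, we have $u_s(x)\le\tilde u_s(x)$ in both of the following cases:
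\begin{enumerate}[(i)]
\item $x$ has level less than $j$;
\item $x\in\T(y)$ for some $y$ of level $j$ with $s<\tau_y+j$.
\end{enumerate}
We use induction on $s$. In case (ii) no leaf below $y$ has been reached, so monotonicity of \eqref{eq:recursion} applies. It also applies in case (i), unless $x$ has level $j-1$ and has a child $y$ with $s\geq\tau_y+j$. In that situation $x$ was visited before time $\tau_y$ in both processes, and $[\tau_y,s]$ contains a multiple of $j$. So $x$ has received $dn^5$ immigrants. On $\mathcal E$, this is at least the number of arrivals from all of its children in the finite model. The claim follows.

Fix $z$ of level $j-1$. It remains to bound the probability that the process with immigration visits $z$. Use the path construction, and assign paths in advance to all $mdn^5$ potential immigrants at each site of level $j-1$. If $z$ is visited, trace back through a particle that first visits $z$, a particle that first visits the starting site of that one, and so on. Release times strictly decrease along this chain, so it contains at most $m$ immigrants.

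Now retain each potential immigrant independently with probability $n^{-7}$, and treat the retained ones as additional dormant particles. Given the paths, the chain is retained with probability at least $n^{-7m}$, and then $z$ is visited in the resulting frog model. The number of particles retained at a site is stochastically smaller than $\Poi(2d/n)$. For large $n$, this model is therefore dominated by $\FM(d,\Poi(\mu_c))$. Theorem~\ref{thm:critical} gives
\[
\P(\mathcal C_n\le t)\le\P(\mathcal E^c)+n^{7m}Ce^{-c(j-1)}\le\P(\mathcal E^c)+Ce^{7\epsilon n-c(j-1)}.
\]
This tends to $0$ when $\epsilon$ is small, and $t$ is of order $n^2/\log n$.
\end{proof}

\end{document}
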